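\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\ia}{{\mathfrak a}}
\newcommand{\ib}{{\mathfrak b}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\PBW}{{\mathrm{PBW}}}
\newcommand{\reg}{{\mathrm{reg}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}

\title{The Duflo formula for infinite-dimensional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the assumption of finite dimension from Shoikhet's theorem on the Duflo map and coinvariants. For every Lie algebra in characteristic zero we construct a Duflo map which respects the cup- and cap-products with all invariants, and with all cohomology classes coming from finite-dimensional ideals. For arbitrary classes we show that no such map exists, already in degree one. In particular, we disprove a conjecture of Feigin and Shoikhet.
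\end{abstract}

\maketitle

\section*{A short introduction}

Shoikhet \cite{Sh1} deduced from the Tsygan formality that the Duflo map of a finite-dimensional Lie algebra respects the action of invariants on coinvariants. Calaque and Rossi \cite{CR} extended this to all (co)homology. The Duflo formula contains traces, which have no meaning in infinite dimension. Nevertheless, Feigin and Shoikhet \cite{FS} conjectured that the Duflo isomorphism in cohomology exists for all Lie algebras. Here we prove that the theorem of \cite{Sh1} holds for all Lie algebras, in a form which also contains the Duflo theorem of \cite{CR}. We then prove that the conjecture of \cite{FS} is false, and so is its analog for homology.

\section{The classical Duflo formula and the Duflo formula for an arbitrary Lie algebra}

\subsection{}
Let $\g$ be a Lie algebra over a field $\kk$ of characteristic zero. We write $S=S^\bullet(\g)$ and $U=U(\g)$, with the adjoint action of $\g$. The symmetrization $\varphi_\PBW\colon S\to U$ is an isomorphism of $\g$-modules. (Co)homology is computed by the usual complexes $\Hom(\Lambda^\bullet\g,M)$ and $\Lambda^\bullet\g\otimes M$. For $R=S$ or $U$, the product of $R$ gives
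\begin{align*}
\cup&\colon H^p(\g;R)\otimes H^q(\g;R)\to H^{p+q}(\g;R),\\
\cap&\colon H^p(\g;R)\otimes H_q(\g;R)\to H_{q-p}(\g;R).
\end{align*}

A symmetric multilinear form on $\g$, viewed as a polynomial function $F(x)$, acts on $S$ as the operator with constant coefficients given by $F\cdot e^x=F(x)e^x$. Identities containing $e^x=\sum x^j/j!$ are always to be read degree by degree and polarized. Formal power series act in the same way.

Put $h(s)=\frac12\log\frac{e^{s/2}-e^{-s/2}}s=\sum_{k\ge1}h_{2k}s^{2k}$. If $\dim\g<\infty$, let $\Tr_k(x)=\Tr_\g(\ad x)^k$. The Duflo map is
\begin{equation}\label{duflo}
\varphi_D=\varphi_\PBW\circ\exp\Bigl(\sum_{k\ge1}h_{2k}\Tr_{2k}\Bigr).
\end{equation}

\subsubsection{}
Duflo \cite{D} proved that $\varphi_D$ is multiplicative on $S^\g$. The main theorem of \cite{Sh1} is stronger. It says that for $\dim\g<\infty$, $\alpha\in S^\g$ and any $\beta\in S$,
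\begin{equation}\label{sh}
\varphi_D(\alpha)*\varphi_D(\beta)=\varphi_D\bigl(\alpha\beta+c(\alpha,\beta)\bigr),\qquad c(\alpha,\beta)\in\{\g,S\},
\end{equation}
where $*$ is the product in $U$. The map $\varphi_D$ respects all cup-products by Kontsevich \cite{K} (see \cite{PT}, \cite{AM} for full proofs), and all cap-products by Calaque and Rossi \cite{CR}. Recently Liao, Sti\'enon and Xu \cite{LSX} obtained an isomorphism of this type for the whole Tamarkin--Tsygan calculus of a dg manifold. These are all results in finite dimension. For the general case there is the following statement.

\begin{conjecture}[Feigin and Shoikhet, {\cite[Section 4]{FS}}]
The algebras $H^\bullet(\g;S)$ and $H^\bullet(\g;U)$ are isomorphic for every Lie algebra $\g$, of finite or infinite dimension.
\end{conjecture}

\subsection{}
Let now $\g$ be arbitrary. Its finite-dimensional ideals form a directed set. On the space of $\kk$-valued functions on this set, choose a linear form $\Lim$ which sends every eventually constant function to its eventual value. For $u\in U$ put
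$$
\Tr^\reg(u)=\Lim_\ib\Tr_\ib(u),
$$
where $u$ acts on the ideal $\ib$ by the adjoint action. This linear form vanishes on commutators. If $\ia\subset\ib$ are finite-dimensional ideals, then every $u\in U\ia U$ maps $\ib$ to $\ia$. Hence
\begin{equation}\label{reg}
\Tr^\reg(u)=\Tr_\ia(u)\qquad(u\in U\ia U).
\end{equation}
We put $\Tr_k(x)=\Tr^\reg(x^k)$ and define $\varphi_D$ by \eqref{duflo}. It is an isomorphism of $\g$-modules $S\to U$. For $\dim\g<\infty$ it is the classical map. We use the same letter for the induced maps in (co)homology.

\subsubsection{}\label{thA}
Our first result is the following.

\begin{theorem}
Let $\g$ be any Lie algebra. Suppose that $\alpha\in H^\bullet(\g;S)$ lies in the image of $H^\bullet(\g;S^\bullet(\ia))$ for some finite-dimensional ideal $\ia$. Then
$$
\varphi_D(\alpha\cup\beta)=\varphi_D(\alpha)\cup\varphi_D(\beta),\qquad
\varphi_D(\alpha\cap\gamma)=\varphi_D(\alpha)\cap\varphi_D(\gamma)
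$$
for all $\beta\in H^\bullet(\g;S)$ and $\gamma\in H_\bullet(\g;S)$. Every $\alpha\in S^\g$ satisfies the assumption. In particular, \eqref{sh} holds for every Lie algebra.
\end{theorem}

For $\dim\g<\infty$ one can take $\ia=\g$, which gives the theorems on cup- and cap-products quoted above. A formula for $c(\alpha,\beta)$ is given in Section~\ref{c}.

\subsection{}\label{thB}
The assumption on $\alpha$ cannot be dropped, even if $\varphi_D$ is replaced by arbitrary linear maps.

\begin{theorem}
\emph{(i)} Let $\g$ be the free Lie algebra on $n$ generators, $2\le n<\infty$. There are no linear isomorphisms
$$
H^1(\g;S)\to H^1(\g;U),\quad H_1(\g;S)\to H_1(\g;U),\quad H_0(\g;S)\to H_0(\g;U)
$$
which identify the two cap-products $H^1\otimes H_1\to H_0$.

\emph{(ii)} Let $m\ge2$, and let $\g$ be the surface Lie algebra, with generators $x_1,y_1,\dots,x_m,y_m$ and the single relation $\sum_i[x_i,y_i]=0$. Then the $\kk$-algebras $H^\bullet(\g;S)$ and $H^\bullet(\g;U)$ are not isomorphic, even as ungraded algebras.
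\end{theorem}

Part (ii) disproves the conjecture of Feigin and Shoikhet.

Two earlier results point in this direction. Shoikhet \cite[Appendix]{Sh2} used free Lie algebras to show that the Kontsevich formality fails in infinite dimension. Berest, Ramadoss and Zhang \cite{BRZ1}, \cite{BRZ2} showed that necklace-type brackets on the cyclic homology of $U$ need not preserve the grading coming from $\varphi_\PBW$. The first result concerns $L_\infty$-structures, and the second concerns one particular map. The theorem above excludes all maps.

\section{The theorem on cup- and cap-products}

Here we prove Theorem~\ref{thA}. The homotopy formula which we use is due to Kashiwara and Vergne \cite{KV} in finite dimension. It was applied to cup-products by Alekseev and Meinrenken \cite{AM}. Our task is to keep the homotopy inside the ideal $\ia$, and to treat homology.

\subsection{}
Let $Z=\log(e^xe^y)$. For a Lie series $A(x,y)$, define the associative series $\partial_xA$ by
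$$
\frac d{ds}\Big|_{s=0}A(x+su,y)=(\partial_xA)(\ad x,\ad y)\,u,
$$
and define $\partial_yA$ similarly. Put $\theta(s)=sh'(s)=\frac12\bigl(\frac s{e^s-1}-1+\frac s2\bigr)$.

\begin{theorem}[the Kashiwara--Vergne conjecture \cite{KV}, proved in \cite{AM}]
There are Lie series $A(x,y)$, $B(x,y)$ with real coefficients such that
\begin{gather}
(1-e^{-\ad x})A+(e^{\ad y}-1)B=x+y-\log(e^ye^x),\label{kv1}\\
\Tr(x\,\partial_xA+y\,\partial_yB)=\Tr\bigl(\theta(x)+\theta(y)-\theta(Z)\bigr),\label{kv2}
\end{gather}
where \eqref{kv2} holds in the adjoint representation of every finite-dimensional real Lie algebra.
\end{theorem}

The linear term of $\theta$ does not contribute, because $\Tr(x+y-Z)=0$. The signs are those of \cite{KV}; in degree two both sides of \eqref{kv2} equal $-\frac1{12}\Tr(xy)$.

Take $x,y\in\mathfrak{gl}_N$ and subtract \eqref{kv2} for $\mathfrak{gl}_N$ from \eqref{kv2} for $\mathfrak{gl}_N\ltimes\mathbb R^N$. We see that \eqref{kv2} holds for arbitrary matrices $x,y$ with the matrix trace. In this form \eqref{kv1} and \eqref{kv2} are linear equations over $\mathbb Q$ for the coefficients of $A$ and $B$. So they have a rational solution, which we can use over $\kk$.

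\begin{lemma}
There is a rational solution with $A(0,y)=B(0,y)=0$.
\end{lemma}

\begin{proof}
For any solution, $A(0,y)=ay$ and $B(0,y)=by$ with scalars $a,b$. Putting $x=0$ in \eqref{kv2} gives $b=0$.

The pair $(Z-x,Z-y)$ solves the homogeneous equations. For \eqref{kv1} this is the identity $e^{\ad y}Z=e^{-\ad x}Z$. For \eqref{kv2}, the formula for the differential of the exponential map gives
$$
\partial_xZ=\frac Z{e^Z-1}\,\frac{e^x-1}x,\qquad
\partial_yZ=\frac Z{e^Z-1}\,e^x\,\frac{e^y-1}y.
$$
Thus $(\partial_xZ)x+(\partial_yZ)y=Z$, and the left-hand side of \eqref{kv2} is $\Tr(Z-x-y)=0$. It remains to subtract $a(Z-x,Z-y)$ from $(A,B)$.
\end{proof}

We fix such a solution. The linear part of $B$ is then $-x/2$, by \eqref{kv1} in degree two.

\subsection{}
Let $\ia$ be a finite-dimensional ideal, with a basis $e_i$ and the dual basis $e^i$. Put $M=S^\bullet(\ia)\otimes S$. In the rest of this section $x\in\ia$ and $y\in\g$. Put $Z_t=t^{-1}Z(tx,ty)$, and define $A_t$, $B_t$ in the same way. Define maps of $\g$-modules $\mu_t\colon M\to S$, polynomial in $t$ on each element, by
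$$
\mu_t(e^x\otimes e^y)=\kappa_t\,e^{Z_t},\qquad
\kappa_t=\exp\Tr_\ia\bigl(h(tx)+h(ty)-h(tZ_t)\bigr).
$$
The map $\mu_0$ is the commutative product. The series $h(x)+h(y)-h(Z)$ vanishes at $x=0$, so its homogeneous components lie in $U\ia U$. By \eqref{reg} we can replace $\Tr_\ia$ by $\Tr^\reg$ in $\kappa_1$. Since $\varphi_D(e^y)=\exp(\Tr^\reg h(y))\,\varphi_\PBW(e^y)$, this gives
\begin{equation}\label{mu1}
\varphi_D(\mu_1(u\otimes w))=\varphi_D(u)*\varphi_D(w)\qquad(u\otimes w\in M).
\end{equation}

By the lemma, $A_t$ and $B_t$ take values in $\ia$. So $A_t=\sum A_t^ie_i$ and $B_t=\sum B_t^ie_i$ are \emph{finite} sums. The formal functions $A^i_t$, $B^i_t$ on $\ia\times\g$ act on $M$. Let $L_i'$ and $L_i''$ be the actions of $e_i$ on the first and the second factor of $M$.

\begin{proposition}
$\displaystyle\frac{d\mu_t}{dt}=-\mu_t\circ\sum_i\bigl(A_t^iL_i'+B_t^iL_i''\bigr)$.
\end{proposition}

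\begin{proof}
Let $X_t$ be the vector field $\delta x=[x,A_t]$, $\delta y=[y,B_t]$. In the free associative algebra,
\begin{align*}
X_1(e^xe^y)&=e^x\bigl((1-e^{-\ad x})A+(e^{\ad y}-1)B\bigr)e^y,\\
\partial_t|_{t=1}e^{Z_t}&=e^x\bigl(x+y-\log(e^ye^x)\bigr)e^y.
\end{align*}
The second formula is the derivative of $e^{tZ_t}=e^{tx}e^{ty}$. By \eqref{kv1} we get $\partial_tZ_t=X_tZ_t$ at $t=1$, and by rescaling for all $t$. The field $X_t$ kills invariant functions of $x$ alone and of $y$ alone. Therefore, by \eqref{kv2},
\begin{align*}
(\partial_t-X_t)\log\kappa_t&=t^{-1}\Tr_\ia\bigl(\theta(tx)+\theta(ty)-\theta(tZ_t)\bigr)\\
&=\Tr_\ia(x\,\partial_xA_t+y\,\partial_yB_t)=:T_t.
\end{align*}
Hence $\Phi_t=\kappa_te^{Z_t}$ satisfies $\partial_t\Phi_t=(X_t+T_t)\Phi_t$.

On the other hand, $\mu_tA^i_tL_i'(e^x\otimes e^y)$ is the derivative of $A_t^i\Phi_t$ along $\delta x=[e_i,x]$. Likewise $\mu_tB^i_tL_i''(e^x\otimes e^y)$ is the derivative of $B_t^i\Phi_t$ along $\delta y=[e_i,y]$. Sum over $i$. The terms in which $\Phi_t$ is differentiated give $-X_t\Phi_t$, and the other terms give $-T_t\Phi_t$.
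\end{proof}

\subsubsection{}
Put $P^i=\int_0^1\mu_tA_t^i\,dt$ and $Q^i=\int_0^1\mu_tB_t^i\,dt$. These are elements of the $\g$-module $\Hom(M,S)$, and
\begin{equation}\label{hom}
\mu_0-\mu_1=\sum_iP^iL_i'+\sum_iQ^iL_i''.
\end{equation}
Since Lie series are equivariant, the tensors $\sum P^i\otimes e_i$ and $\sum Q^i\otimes e_i$ are $\g$-invariant. So $v\cdot Q^i=-\sum_je^i([v,e_j])Q^j$ for $v\in\g$, and hence $\sum_ie_i\cdot Q^i=\sum_j\Tr_\ia(e_j)Q^j$. Only the linear term of $B_t$ has a nonzero trace. Thus
\begin{equation}\label{mod}
\sum_ie_i\cdot Q^i=-\frac12\Bigl(\int_0^1\mu_t\,dt\Bigr)\circ(\chi\otimes1),
\end{equation}
where $\chi$ is the operator on $S^\bullet(\ia)$ given by the linear function $\Tr_\ia\ad x$. Evaluating on $e^x$, one finds
\begin{equation}\label{chi}
\chi(u)=-\sum_ie^i(e_i\cdot u)\qquad(u\in S^\bullet(\ia)),
\end{equation}
where $e^i$ acts as a derivation.

\subsection{}\label{cartan}
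We need a version of the Cartan homotopy formula.

\begin{lemma}
Let $E$ and $W$ be $\g$-modules, and let $\sum F^i\otimes e_i\in E\otimes\g$ be invariant. Define maps of $\g$-modules $W\to E\otimes W$ by
$$
\psi(w)=\sum F^i\otimes e_i\cdot w,\qquad \psi'(w)=\sum e_i\cdot(F^i\otimes w).
$$
Then $\psi$ induces zero in cohomology, and $\psi'$ induces zero in homology.
\end{lemma}

\begin{proof}
Invariance means that $\sum v\cdot F^i\otimes e_i=\sum F^i\otimes[e_i,v]$ for $v\in\g$. For a cochain $c$ put $Hc=\sum F^i\otimes c(e_i,\dots)$. By the Cartan formula, the value of $(\delta H+H\delta)c$ on $v_1,\dots,v_p$ is
$$
\psi(c(v_1,\dots,v_p))-\sum_{i,s}F^i\otimes c(\dots,[e_i,v_s],\dots)
+\sum_{i,s}v_s\cdot F^i\otimes c(\dots,e_i,\dots),
$$
where the displayed argument replaces $v_s$. The two sums cancel.

For chains, normalize the boundary by $\partial(v\otimes w)=-v\cdot w$. For $\sigma=v_1\wedge\dots\wedge v_q$ put $H(\sigma\otimes w)=\sum e_i\wedge\sigma\otimes F^i\otimes w$. The Cartan formula now shows that $(\partial H+H\partial)(\sigma\otimes w)$ equals
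$$
-\sigma\otimes\psi'(w)-\sum_i(e_i\cdot\sigma)\otimes F^i\otimes w
+\sum_{i,s}(v_1\wedge\dots\wedge e_i\wedge\dots\wedge v_q)\otimes v_s\cdot F^i\otimes w.
$$
Again the two sums cancel.
\end{proof}

\subsection{}
Every map of $\g$-modules $S^\bullet(\ia)\otimes S\to S$ defines cup- and cap-products, which depend on it linearly and naturally. By \eqref{mu1}, we have to show that these products vanish for both sums in \eqref{hom}. We use Lemma~\ref{cartan} with $E=\Hom(M,S)$.

The map $\sum P^iL_i'$ is $\psi\otimes1$ followed by evaluation. So its cup- and cap-products vanish. The map $\sum Q^iL_i''$ is $1\otimes\psi$ followed by evaluation, so its cup-products vanish. For its cap-products, note that $\sum Q^iL_i''+\sum e_i\cdot Q^i$ is $1\otimes\psi'$ followed by evaluation. It remains to consider \eqref{mod}. By \eqref{chi}, $\chi$ factors through the map $\psi$ of the invariant tensor $\sum e^i\otimes e_i\in\ia^*\otimes\g$. So $\chi$ induces zero on $H^\bullet(\g;S^\bullet(\ia))$, and the cap-products of \eqref{mod} vanish too.

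\subsubsection{}
Finally, let $\alpha\in S^k(\g)$ be invariant, $k\ge1$. View it as a symmetric tensor. Contraction with $\alpha$ is a map of $\g$-modules $(\g^*)^{\otimes(k-1)}\to\g$. Its image $\ia$ is a finite-dimensional ideal, and $\alpha\in S^k(\ia)$. (This observation belongs to the $\Delta$-methods of Bergen and Passman \cite{BP}.) For an inhomogeneous invariant, take the sum of the ideals of its components. Formula \eqref{sh} is the case $H^0\otimes H_0\to H_0$.

Theorem~\ref{thA} is proved.\qed

\section{The counterexamples}

Here we prove Theorem~\ref{thB}. A linear form on $H_0$ turns the cap-product into a bilinear form on $H^1\times H_1$. We show that the forms given by irreducible two-dimensional representations of $U$ have no counterpart for $S$.

\subsection{}\label{setup}
Let $\g$ be a free or a surface Lie algebra as in the theorem. Let $V$ be the span of the generators, and $n=\dim V$. The algebras $\g$, $S$, $U$ are graded by weight, with $V$ of weight one. We identify $V^*$ with the space of characters of $\g$. In the surface case put $\omega=\sum x_i\wedge y_i$; it is a symplectic form on $V^*$.

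The trivial module has the free resolution
\begin{equation}\label{res}
0\to U\otimes V\to U,\qquad\text{respectively}\qquad
0\to U\otimes\omega\to U\otimes V\to U,
\end{equation}
which is a subcomplex of the standard one. (The second complex is exact in the middle because $\omega$ is the only relation, and on the left because $U$ has no zero divisors.) So (co)homology commutes with extension of the field, and we assume that $\kk$ is algebraically closed.

Let $R=S$ or $U$. A $1$-cocycle $\xi\colon\g\to R$ extends uniquely to a derivation of $R$. The cap-product is $\xi\cap\sum v_j\otimes r_j=\sum\xi(v_j)r_j$. For every $f\in R$ there is a $1$-cycle $df$ such that
$$
\xi\cap df=\xi(f)\quad\text{in }H_0(\g;R),\text{ for all }\xi.
$$
Indeed, write $f$ as a sum of products $v_1\cdots v_l$ with $v_j\in\g$, and replace each product by $\sum_jv_j\otimes v_{j+1}\cdots v_lv_1\cdots v_{j-1}$.

A \emph{trace} is a linear form $\tau$ on $H_0(\g;R)=R/\g\cdot R$. It defines the bilinear form
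$$
\langle\xi,z\rangle_\tau=\tau(\xi\cap z)\qquad\text{on }H^1(\g;R)\times H_1(\g;R).
$$
We denote its rank by $r(\tau)$, and its kernel in $H_1(\g;R)$ by $N(\tau)$.

\subsubsection{}\label{const}
Let $\eta$ be a derivation of $R$. Suppose that $\eta(a)=q$ is central, $\eta(q)=0$, and $\eta^l(b)=0$. Then a telescoping sum gives
\begin{equation}\label{int}
q^lb=\eta\Bigl(\sum_{j=0}^{l-1}\frac{(-1)^j}{(j+1)!}\,q^{l-1-j}a^{j+1}\eta^j(b)\Bigr).
\end{equation}

A character $\lambda\in V^*$ is a $1$-cocycle. Let $D_\lambda$ be the corresponding derivation of $R$. It lowers the weight, so for $\lambda\ne0$ it is surjective, by \eqref{int} with $q=1$. Hence $\langle D_\lambda,\cdot\rangle_\tau\ne0$ for $\lambda\ne0$ and $\tau\ne0$. In particular, $r(\tau)\ge n$ for $\tau\neq0$.

The character $\lambda$ also extends to an algebra homomorphism $\eps_\lambda\colon R\to\kk$, which is a trace. The form $\langle\xi,\cdot\rangle_{\eps_\lambda}$ depends only on $\eps_\lambda\circ\xi|_V$. So $r(\eps_\lambda)=n$.

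\subsection{}\label{rigid}
We call a trace $\tau\ne0$ \emph{rigid} if $r(\tau)<\infty$ and the following holds: for every trace $\eps\notin\kk\tau$, the restriction of $\langle\ ,\ \rangle_\eps$ to $H^1(\g;R)\times N(\tau)$ has rank at least $n$. Rank and rigidity depend only on the bilinear map $H^1\times H_1\to H_0$.

\begin{lemma}
Let $\rho\colon U\to\Mat_2(\kk)$ be a representation with $\rho([\g,\g])=\mathfrak{sl}_2$. Then $\tau=\Tr\circ\rho$ is rigid, and $r(\tau)\le4n$.
\end{lemma}

\begin{proof}
The form $\langle\xi,\cdot\rangle_\tau$ depends only on $\rho\circ\xi|_V$, so $r(\tau)\le4n$. Let $K=\ker\rho$. Every derivation maps $K^2$ to $K$, so $df\in N(\tau)$ for $f\in K^2$.

Suppose that the restricted form of a trace $\eps$ has rank less than $n$. Then some $D_\lambda$ with $\lambda\ne0$ lies in its kernel, and so $\eps(D_\lambda K^2)=0$. Choose $v\in V$ with $\lambda(v)=1$, and $w\in[\g,\g]+\kk$ with $\rho(w)=\rho(v)$. The element $a=v-w$ lies in $K$, and $D_\lambda a=1$. Apply \eqref{int} with $q=1$ and $b\in K$. Every term of the sum lies in $K^2$. Hence $K\subset D_\lambda K^2$, and $\eps$ is a trace on $U/K=\Mat_2(\kk)$. So $\eps\in\kk\tau$.
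\end{proof}

\subsection{The free Lie algebra}
Let $v_1,\dots,v_n$ be the generators. The values $\xi(v_i)$ of a cocycle are arbitrary, and $H_1(\g;R)$ is the space of cycles in $V\otimes R$.

Take $\rho(v_1)=E_{12}$, $\rho(v_2)=E_{21}$, and $\rho(v_i)=0$ for $i>2$. The trace $\Tr\circ\rho$ is rigid. The cycles $v_1\otimes1,\dots,v_n\otimes1$, $v_1\otimes v_1$ are independent modulo its kernel, so its rank is greater than $n$. Thus part (i) of the theorem follows from the next statement.

\begin{proposition}
Every rigid trace on $S$ has rank $n$.
\end{proposition}

\begin{proof}
Let $\tau$ be rigid, and put $I=\{a\in S:\tau(aS)=0\}$. This is a proper $\g$-stable ideal. A cycle $\sum v_i\otimes r_i$ lies in $N(\tau)$ if and only if all $r_i\in I$. The elements $v_i\otimes q(v_i)$, for polynomials $q$, are cycles. Since $r(\tau)<\infty$, the ideal $I$ contains a nonzero polynomial in each $v_i$.

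In characteristic zero the radical $\sqrt I$ is also $\g$-stable. It contains a polynomial $q_i(v_i)$ without multiple roots, hence it contains $q_i'(v_i)[w,v_i]$ for all $w\in\g$. But $q_i'(v_i)$ is invertible modulo $q_i(v_i)$. So $[\g,\g]=[\g,V]\subset\sqrt I$. Thus $S/\sqrt I$ is a nonzero quotient of $S^\bullet(V)$, and $I\subset\ker\eps_\lambda$ for some $\lambda\in V^*$. Therefore $N(\tau)\subset N(\eps_\lambda)$. By rigidity $\eps_\lambda\in\kk\tau$, so $r(\tau)=n$.
\end{proof}

\subsection{The surface Lie algebra}\label{surf}
Now $n=2m\ge4$. The resolution \eqref{res} gives the Poincar\'e duality $H^j(\g;W)\simeq H_{2-j}(\g;W)$, natural in the module $W$. In degree two it is evaluation on $\omega$. In degree one it is
$$
\eta\mapsto\sum_i\bigl(x_i\otimes\eta(y_i)-y_i\otimes\eta(x_i)\bigr).
$$
It identifies the cup-product $H^1\times H^1\to H^2$ with the cap-product $H^1\times H_1\to H_0$. So we regard $N(\tau)$ as the kernel of the skew form
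\begin{equation}\label{skew}
\langle\xi,\eta\rangle_\tau=\tau\Bigl(\sum_i\xi(x_i)\eta(y_i)-\xi(y_i)\eta(x_i)\Bigr)
\end{equation}
on $H^1(\g;R)$. If $\xi\in N(\tau)$, then $\tau\circ\xi=0$.

We have $H^0(\g;R)=\kk$. It is enough to check this for $R=U$. Order words by length and then lexicographically, with $x_1$ the largest letter. By the diamond lemma \cite{B}, the words without the subword $x_1y_1$ form a basis of $U$. This basis is stable under left and right multiplication by $x_2$ and $y_2$. So the leading word of a central element commutes with both $x_2$ and $y_2$ in the free monoid, and is empty.

Also $H^1\cup H^1=H^2$, because $D_\lambda$ is surjective for $\lambda\neq0$. Thus the nilradical $\mathfrak n$ of $H^\bullet(\g;R)$ satisfies $\mathfrak n^2=H^2$ and $\mathfrak n/\mathfrak n^2=H^1$. Any isomorphism of the algebras for $R=S$ and $R=U$ therefore induces a graded one. We need three lemmas about $S$ to rule this out.

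\subsubsection{}\label{exact}
Almost all $1$-cycles are exact.

\begin{lemma}
The classes $df$, $f\in S$, form a subspace of codimension at most one in $H_1(\g;S)$.
\end{lemma}

\begin{proof}
The complex $\Lambda^\bullet\g\otimes S$ is the complex of differential forms of the Poisson algebra $S$, and the de Rham differential $d$ anticommutes with its boundary \cite{Br}. Let $\iota$ be the contraction with the weight derivation. It is the cap-product with a cocycle, so it takes boundaries to boundaries. A $1$-cycle $z$ of weight $l\ge1$ satisfies $lz=d\iota z+\iota dz$. Here $dz$ is a $2$-cycle, and $H_2(\g;S)\simeq H^0(\g;S)$ is spanned by $\omega\otimes1$. Hence $z$ is homologous to the sum of an exact form and a multiple of $\iota(\omega\otimes1)$.
\end{proof}

\subsubsection{}\label{local}
Let $x$ be one of the $2m$ generators. The relation is preserved by permutations of the pairs and by $(x_i,y_i)\mapsto(y_i,-x_i)$. So in the next two proofs we may take $x=x_1$, and we put $y=y_1$. For $q\in\kk[x]$ there is a cocycle $\xi_q\colon\g\to S$ which sends $y$ to $q$ and the other generators to zero. For $q,\tilde q\in\kk[x]$ and any trace $\tau$ on $S$,
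\begin{equation}\label{hankel}
\langle\xi_q,d(\tilde qy)\rangle_\tau=\tau(q\tilde q).
\end{equation}

\begin{lemma}
If $\tau$ is a rigid trace on $S$, then $\tau$ vanishes on $(x-a)^{r(\tau)}\kk[x]$ for some $a\in\kk$.
\end{lemma}

\begin{proof}
Since $r(\tau)<\infty$, we have $\xi_q\in N(\tau)$ for some $q\ne0$. So $\tau\circ\xi_q=0$. The derivation $\xi_q$ is $\kk[x]$-linear. It is locally nilpotent, because it lowers the total degree in $y_1,\dots,y_m$. Let $a_1,\dots,a_s$ be the distinct roots of $q$, and put $q_0=\prod(x-a_j)$. Formula \eqref{int}, with $y$ in the role of $a$, shows that for every $b\in S$
\begin{equation}\label{tors}
\tau\bigl(q_0^l\,\kk[x]\,b\bigr)=0\qquad\text{for all large }l.
\end{equation}

Choose $p_{j,l}\in\kk[x]$ congruent to $1$ modulo $(x-a_j)^l$, and to $0$ modulo $(x-a_i)^l$ for $i\ne j$. By \eqref{tors}, $\tau(p_{j,l}b)$ does not depend on $l$ for large $l$. Call this value $\tau_j(b)$. Then $\tau_j$ is linear and $\tau=\sum\tau_j$. The derivative $p_{j,l}'$ is divisible by $q_0^{l-1}$. So, if $\eta$ is any derivation of $S$ with $\tau\circ\eta=0$, then for large $l$
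$$
\tau_j(\eta b)=-\tau\bigl(p_{j,l}'\,\eta(x)\,b\bigr)=0.
$$
Taking for $\eta$ the action of an element of $\g$, we see that $\tau_j$ is a trace. Taking $\eta\in N(\tau)$, we see that $N(\tau)$ is $\tau_j$-orthogonal to all $df$. By Lemma~\ref{exact}, the form of $\tau_j$ on $H^1\times N(\tau)$ has rank at most $1<n$. By rigidity, $\tau_j\in\kk\tau$.

Some $\tau_j$ is nonzero, so $\tau$ is a multiple of it. By \eqref{tors} with $b=1$, the kernel of the form $\tau(q\tilde q)$ on $\kk[x]$ then contains a power of $x-a_j$. This kernel is an ideal, and its codimension is at most $r(\tau)$ by \eqref{hankel}. So it contains $(x-a_j)^{r(\tau)}$.
\end{proof}

\subsubsection{}\label{min}
Next we consider traces of the smallest possible rank.

\begin{lemma}
Let $\eps$ be a trace on $S$ with $r(\eps)=n$. Then $\eps(1)\ne0$, and
$$
N(\eps)=\{\xi:\eps(\xi(V))=0\}.
$$
For each generator $x$ and $q\in\kk[x]$ we have $\eps(q)=\eps(1)\,q(\bar x)$, where $\bar x=\eps(x)/\eps(1)$.
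\end{lemma}

\begin{proof}
By Section~\ref{const}, the classes $D_\lambda$ form a complement to $N(\eps)$. So the form is nondegenerate on them, and $N(\eps)$ is their orthogonal. By \eqref{skew}, $\langle D_\lambda,D_\nu\rangle_\eps=\eps(1)\omega(\lambda,\nu)$, and the orthogonal is as stated. In particular $\xi_{x-\bar x}\in N(\eps)$. By \eqref{hankel}, $\eps$ vanishes on $(x-\bar x)\kk[x]$.
\end{proof}

\subsection{}
Suppose that the graded algebras $H^\bullet(\g;S)$ and $H^\bullet(\g;U)$ are isomorphic. The isomorphism gives a linear map $\tau\mapsto\tau'$ from traces on $U$ to traces on $S$, which preserves rank and rigidity. For $\lambda\in V^*$, let $\eps_\lambda'$ be the image of $\eps_\lambda\colon U\to\kk$. It has rank $n$. We reach a contradiction in three steps.

\subsubsection{}
\emph{For each generator $x$, the number $\bar x(\lambda)=\eps'_\lambda(x)/\eps'_\lambda(1)$ does not depend on $\lambda$.}

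Let $\lambda_1\ne\lambda_2$. Since $n\ge4$, there is $\nu\in V^*$ which is not proportional to $\lambda_1-\lambda_2$ and satisfies $\omega(\lambda_1-\lambda_2,\nu)=0$. Put
$$
\rho_t(v)=\begin{pmatrix}\lambda_1(v)&t\nu(v)\\ t\nu(v)&\lambda_2(v)\end{pmatrix}\qquad(v\in V).
$$
The sum $\sum[\rho_t(x_i),\rho_t(y_i)]$ is a multiple of $\omega(\lambda_1-\lambda_2,\nu)$. So $\rho_t$ is a representation. For $t\ne0$ the space $\rho_t(V)+\kk$ contains $E_{11}$ and $E_{12}+E_{21}$, hence $\rho_t([\g,\g])=\mathfrak{sl}_2$. Put $\tau_t=\Tr\circ\rho_t$. For every $b\in S$, the value $\tau_t'(b)$ is a polynomial in $t$. So the set
$$
\bigl\{(t,(u:w))\in\mathbb A^1\times\mathbb P^1:\ \tau_t'\bigl((ux-w)^{4n}\kk[x]\bigr)=0\bigr\}
$$
is closed, and so is its projection to $\mathbb A^1$. By Lemmas~\ref{rigid} and~\ref{local}, the projection contains all $t\ne0$. Hence it contains $0$.

But $\tau_0'=\eps'_{\lambda_1}+\eps'_{\lambda_2}$. By Lemma~\ref{min}, its restriction to $\kk[x]$ is a combination of the evaluations at $\bar x(\lambda_1)$ and $\bar x(\lambda_2)$, with nonzero coefficients. If these two numbers were different, both would be roots of $ux-w$, which is impossible.

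\subsubsection{}
\emph{There is a decomposition $H^1(\g;U)=H_+\oplus H_-$ in which both summands are isotropic for all $\eps_\lambda$.}

For any character $\nu$, the translation $v\mapsto v-\nu(v)$, $v\in\g$, is an automorphism of the algebra and $\g$-module $S$. By the first step, after composing the isomorphism with a translation we may assume that $\eps'_\lambda(V)=0$ for all $\lambda$.

Grade $\g$, $S$ and $H^1(\g;S)$ by $\deg x_i=1$, $\deg y_i=-1$. By Lemma~\ref{min}, the derivation which defines this grading lies in $N(\eps'_\lambda)$. So $\eps_\lambda'$ vanishes on all elements of nonzero degree. By \eqref{skew}, classes of degrees $i$ and $j$ are then orthogonal unless $i+j=0$. The classes of degree $0$ lie in $N(\eps'_\lambda)$, again by Lemma~\ref{min}. Thus the parts of $H^1(\g;S)$ of degree $\ge0$ and of degree $<0$ are isotropic for all $\eps_\lambda'$. Let $H_+$ and $H_-$ be their images in $H^1(\g;U)$.

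\subsubsection{}
\emph{No such decomposition exists.}

A class $\xi\in H^1(\g;U)$ defines the polynomial vector field $\bar\xi(\lambda)=\eps_\lambda\circ\xi|_V$ on $V^*$, and
$$
\langle\xi,\eta\rangle_{\eps_\lambda}=\omega\bigl(\bar\xi(\lambda),\bar\eta(\lambda)\bigr).
$$
The linear part $Y$ of $\bar\xi$ at $0$ is the transpose of the weight zero component $V\to V$ of $\xi$. This component defines a derivation of $U$, so it preserves the line $\kk\omega$. Thus
\begin{equation}\label{csp}
\omega(Yu,w)+\omega(u,Yw)=c\,\omega(u,w)\qquad(u,w\in V^*)
\end{equation}
for some $c\in\kk$. Conversely, every $X\in\mathfrak{sp}(V^*)$ is of the form $\bar\xi$.

The subspaces $L_\pm=\{\bar\xi(0):\xi\in H_\pm\}$ are isotropic. Their sum is $V^*$, because $\bar D_\lambda$ is the constant field $\lambda$. So they are complementary Lagrangian subspaces, of dimension $m\ge2$. Choose $X\in\mathfrak{sp}(V^*)$ which preserves $L_+$ and $L_-$ and is not scalar on $L_+$. Write $X=\bar\xi_++\bar\xi_-$ with $\xi_\pm\in H_\pm$. Both fields vanish at $0$, since $L_+\cap L_-=0$. Let $Y_\pm$ be their linear parts.

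For $\eta\in H_\pm$ we have $\omega(\bar\xi_\pm,\bar\eta)=0$ identically. Differentiating at $0$, we find that the image of $Y_\pm$ lies in $L_\pm^\perp=L_\pm$. Since $Y_++Y_-=X$, the map $Y_+$ equals $X$ on $L_+$ and $0$ on $L_-$. Now \eqref{csp} for $Y_+$, with $u\in L_+$ and $w\in L_-$, says that $X$ is scalar on $L_+$. This is a contradiction.

Theorem~\ref{thB} is proved.\qed

\section{Applications}

\subsection{}\label{c}
Let $\alpha\in S^\g$, and choose a finite-dimensional ideal $\ia$ with $\alpha\in S^\bullet(\ia)$. Then $e_i\cdot\alpha=0$, and $\chi(\alpha)=0$ by \eqref{chi}. So \eqref{mod} gives $\sum(e_i\cdot Q^i)(\alpha\otimes\beta)=0$. Together with \eqref{mu1} and \eqref{hom}, this yields the explicit form of \eqref{sh}.

\begin{theorem}
For any Lie algebra $\g$, any $\alpha\in S^\g$ and any $\beta\in S$, formula \eqref{sh} holds with
$$
c(\alpha,\beta)=-\sum_{i=1}^{\dim\ia}\Bigl\{e_i,\int_0^1\mu_t\bigl(B^i_t(\alpha\otimes\beta)\bigr)\,dt\Bigr\}\in\{\ia,S\}.
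$$
\end{theorem}

The next statement is Theorem~\ref{thA} for $\alpha$ of degree zero.

\begin{corollary}
For any Lie algebra $\g$, the map $\varphi_D$ identifies the algebra $S^\g$ with the center of $U$. Over this algebra it induces isomorphisms of modules
$$
H_\bullet(\g;S)\simeq H_\bullet(\g;U),\qquad H^\bullet(\g;S)\simeq H^\bullet(\g;U).
$$
\end{corollary}

By \eqref{reg}, the restriction of $\varphi_D$ to $S^\bullet(\ia)$ is the classical Duflo map of $\ia$. So the isomorphism of the centers does not depend on $\Lim$, and by itself it already follows from \cite{D}. The choice of $\Lim$ is needed for the modules.

\subsection{}
Invariants are central in $S$ and in $U$. So $\varphi_D$ respects the products in bidegree $(p,q)$, for all Lie algebras, whenever $p=0$ or $q=0$. This is the exact range, apart from the cap-products with $p>q$, which are zero.

\begin{theorem}
Let $p,q\ge1$. There is a finitely presented Lie algebra $\g'$ with the following property. For no invariant formal function $J$ on $\g'$ with $J(0)=1$ does $\varphi_\PBW\circ J$ respect the cup-product on $H^p\otimes H^q$. If $p\le q$, the same is true for the cap-product on $H^p\otimes H_q$.
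\end{theorem}

\begin{proof}
Let $\g'=\g\times\mathfrak t$, where $\g$ is a surface Lie algebra and $\mathfrak t$ is abelian of dimension $p+q$. The map $\varphi_\PBW\circ J$ restricts to an isomorphism of $\g$-modules $\varphi\colon S^\bullet(\g)\to U(\g)$. By Section~\ref{surf} and Theorem~\ref{thB}(ii), $\varphi$ does not respect the cup-product on $H^1\otimes H^1$. By duality it does not respect the cap-product on $H^1\otimes H_1$.

The subalgebras $R=S^\bullet(\g)$, $U(\g)$ are direct summands of the $\g'$-modules $S^\bullet(\g')$, $U(\g')$. Moreover,
$$
H^\bullet(\g';R)=H^\bullet(\g;R)\otimes\Lambda^\bullet\mathfrak t^*,\qquad
H_\bullet(\g';R)=H_\bullet(\g;R)\otimes\Lambda^\bullet\mathfrak t.
$$
Take two classes of degree one whose product is not respected by $\varphi$. Multiply the first by an element of $\Lambda^{p-1}\mathfrak t^*$. Multiply the second by an element of $\Lambda^{q-1}\mathfrak t^*$, respectively $\Lambda^{q-1}\mathfrak t$, chosen so that the product, respectively the contraction, of the two elements is nonzero. The product of the resulting classes is not respected either.
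\end{proof}

\subsection{Remark}
The theorem of \cite{Sh1} is also stated for $\mathbb Z$-graded Lie algebras. We have written out only the ungraded case. Section~2 consists of multilinear identities and traces over $\ia$, so it applies to the graded case with the Koszul signs and supertraces.

\end{document}
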